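\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmf}{\textsc{rmf}}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title[Decoupling and the Rademacher maximal function]{Decoupling, type and the Rademacher maximal function}
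\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space and let $f=(f_k)_{k=0}^n$ be an $X$-valued martingale. The Rademacher maximal function $Rf$ is the $R$-bound of the path of $f$, and $X$ has the \emph{\rmf{} property} if
\begin{equation}\tag{*}
\E (Rf)^2\leq C^2\,\E\|f_n\|^2
\end{equation}
with $C$ independent of $f$ and $n$. Type $2$ is sufficient for (*) and nontrivial type is necessary. It has been an open problem whether nontrivial type is also sufficient.

We show that it is not. For every $r<2$ there is a uniformly convex space of type $r$ which fails (*), although its dual satisfies (*). The obstruction can be stated in terms of decoupling: under (*), a decoupled sum of length $n$ exceeds the original martingale by a factor of order at most $\sqrt n$.

We also find the exact conditions under which type and cotype do imply (*). All spaces of type $p$ and martingale cotype $q$ satisfy (*) if and only if $\frac1p-\frac1q<\frac12$. All $p$-convex and $q$-concave Banach lattices satisfy (*) if and only if $\frac1p-\frac1q\leq\frac12$.
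\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This article concerns a maximal inequality for martingales with values in a Banach space $X$. Hyt\"onen, McIntosh and Portal \cite{HMP} introduced it to prove a vector-valued Carleson embedding theorem, which they needed for Kato's square root problem. It was later used in vector-valued $Tb$ theorems \cite{HytTb} and studied for its own sake in \cite{HK,Kem11,Kem13}. We start with the definition.

Throughout, $(\eps_j)$ is a Rademacher sequence independent of all other random variables, and $\E_\eps$ is the expectation with respect to it. The \emph{$R$-bound} of a set $S\subseteq X$ is
\[
\RR(S):=\sup\Big\{\Big(\E_\eps\Big\|\sum_{j=1}^m\eps_j\lambda_jx_j\Big\|^2\Big)^{\frac12}:\ m\geq1,\ x_j\in S,\ \sum_{j=1}^m|\lambda_j|^2\leq1\Big\}.
\]
For a martingale $f=(f_k)_{k=0}^n$ we put
\[
d_k:=f_k-f_{k-1},\qquad f^*:=\max_k\|f_k\|,\qquad Rf:=\RR(\{f_0,\ldots,f_n\}).
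\]
The random variable $Rf$ is the \emph{Rademacher maximal function} of $f$. A \emph{Paley--Walsh martingale} is a martingale for the filtration generated by a Rademacher sequence.

\begin{defn}\label{d:rmf}
A Banach space $X$ has the \emph{\rmf{} property} if there is a constant $C$ such that
\begin{equation}\label{rmf}
\|Rf\|_2\leq C\|f_n\|_2
\end{equation}
for all $n\geq1$ and all $X$-valued Paley--Walsh martingales $(f_k)_{k=0}^n$.
\end{defn}

By \cite[Theorem 5.1]{Kem11}, inequality \eqref{rmf} then holds for all martingales, so this definition agrees with the one in \cite{HMP}.

\begin{example}\label{e:type2}
If $X$ has type $2$, then $Rf\lesssim f^*$. Hence $X$ has the \rmf{} property by Doob's inequality.
\end{example}

In \cite{HMP} the property is also established for \umd{} function lattices and for noncommutative $L^p$-spaces with $1<p<\infty$, and it is shown to fail for $\ell^1$. Kemppainen \cite[Proposition 4.2]{Kem11} deduced that every \rmf{} space has nontrivial type. To our knowledge, all previous counterexamples have trivial type. This leaves the problem of \emph{whether nontrivial type implies the \rmf{} property}. It is recorded as open by Lorist \cite{Lorist}, together with the corresponding question for \umd{} spaces.

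We solve the problem on type in the negative. Theorem \ref{t:type} gives, for every $r<2$, a uniformly convex space of type $r$ and cotype $2$ without the \rmf{} property. Thus Example \ref{e:type2} is the only case in which type alone suffices. The dual of our space has type $2$, so the \rmf{} property is not self-dual, even among superreflexive spaces. Our counterexamples are not \umd{} spaces, and we do not treat the question for that class.

\subsection*{Decoupling and the Rademacher maximal function}
Let $f$ be a martingale for $(\F_k)_{k=0}^n$ with $f_0=0$. A \emph{decoupled tangent sequence} of $(d_k)_{k=1}^n$ is a sequence $(e_k)_{k=1}^n$ which is conditionally independent given $\F_n$ and satisfies $\mathcal L(e_k\,|\,\F_n)=\mathcal L(d_k\,|\,\F_{k-1})$. We write $g_n:=\sum_{k=1}^ne_k$. The norms $\|f_n\|_2$ and $\|g_n\|_2$ are uniformly equivalent precisely when $X$ is a \umd{} space \cite{McConnell}.

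Cox and Veraar \cite{CV} studied one half of this equivalence separately. They extrapolated it to all moments by a stopping time argument, starting from a BMO-type condition. We use a version of this argument.

Proposition \ref{p:dec} shows that the \rmf{} property implies a one-sided decoupling inequality with a loss:
\begin{equation}\label{sqrtn}
\|g_n\|_2\lesssim\sqrt n\,\|f_n\|_2 .
\end{equation}
A counterexample can therefore be obtained by making the decoupled sum grow faster than $\sqrt n$. The stopping time argument reduces \eqref{rmf} to an estimate in probability for bounded martingales (Proposition \ref{p:extra}). Our positive results are proved in that form.

\subsection*{Sharp conditions on type and cotype}
Since type alone is not enough, one may ask what must be added. The answer depends on the gap $\frac1p-\frac1q$. In Corollary \ref{c:sharp} we prove the following.
\begin{itemize}
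\item For $1<p\leq2\leq q<\infty$, every Banach space of type $p$ and martingale cotype $q$ has the \rmf{} property if and only if $\frac1p-\frac1q<\frac12$.
\item For $1<p\leq q<\infty$, every $p$-convex and $q$-concave Banach lattice has the \rmf{} property if and only if $\frac1p-\frac1q\leq\frac12$.
\end{itemize}
The positive statements require no \umd{} assumption. For instance, they cover every space with modulus of convexity of power type $2$. On the critical line $\frac1p-\frac1q=\frac12$, the conclusion for lattices is lost when $q$-concavity is weakened to a lower $q$-estimate (Theorem \ref{t:tree}).

\subsection*{Related results}
The use of trees to make a decoupled or transformed martingale large goes back to Bourgain \cite{Bourgain}, Garling \cite{Garling} and Geiss \cite{Geiss99}. Van Neerven \cite{vN} recently used tree spaces to separate the \umd, $\umd^+$ and Stein properties. We borrow from \cite{vN} the Hilbert norm in the proof of Theorem \ref{t:type}, together with the martingale of point masses, which also occurs in \cite{Geiss99}. The separating constants in \cite{vN} grow like $\sqrt{\log n}$, whereas \eqref{sqrtn} requires growth beyond $\sqrt n$. We obtain such growth from the interpolation spaces of Pisier and Xu \cite{PX87}.

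The extrapolation technique originates in \cite{BG}, and its BMO formulation in \cite{Geiss97}. Related weak type and BMO characterizations of the \rmf{} property were obtained in \cite{Kem11,Kem13}. Theorem \ref{t:cotype} combines the jump estimate for martingales from \cite{PX88} with the principle that regular functions have $R$-bounded range \cite{HV}.

\section{Random sums in Banach spaces}\label{s:pre}

A Banach space $X$ has \emph{type} $p\in[1,2]$ if
\[
\Big(\E_\eps\Big\|\sum_j\eps_jx_j\Big\|^2\Big)^{\frac12}\leq T_p\Big(\sum_j\|x_j\|^p\Big)^{\frac1p}
\]
for all finite sequences in $X$. It has \emph{martingale cotype} $q\in[2,\infty)$ if
\[
\sum_k\E\|d_k\|^q\leq M_q^q\,\E\|f_n\|^q
\]
for all $X$-valued martingales with $f_0=0$. Martingale cotype $q$ implies martingale cotype $q_1$ for all $q_1>q$. We refer to \cite{HNVW} for these notions and for the Kahane--Khintchine inequalities.

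A real Banach lattice is \emph{$p$-convex} if $\|(\sum_j|x_j|^p)^{1/p}\|\lesssim(\sum_j\|x_j\|^p)^{1/p}$. It is \emph{$q$-concave} if $(\sum_j\|x_j\|^q)^{1/q}\lesssim\|(\sum_j|x_j|^q)^{1/q}\|$. It satisfies a \emph{lower $q$-estimate} if the latter inequality holds for disjoint $x_j$. We need three standard facts.
\begin{enumerate}
\item[(L1)] A $p$-convex and $q$-concave lattice is $p_1$-convex and $q_1$-concave for $1\leq p_1\leq p$ and $q_1\geq q$. It can be renormed so that both constants equal $1$ \cite[Propositions 1.d.5 and 1.d.8]{LT}.
\item[(L2)] A lower $q$-estimate implies $q_1$-concavity for all $q_1>q$ \cite[Theorem 1.f.7]{LT}.
\item[(L3)] Let $1<p<2<q<\infty$. A $p$-convex lattice with a lower $q$-estimate has equivalent norms with modulus of smoothness of power type $p$, and with modulus of convexity of power type $q$ \cite[Theorem 1.f.10]{LT}. It therefore has type $p$ and martingale cotype $q$ \cite{Pisier75}.
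\end{enumerate}

\begin{lemma}\label{l:R}
Let $S,S'\subseteq X$. Then $\RR(S+S')$ and $\RR(S\cup S')$ are at most $\RR(S)+\RR(S')$. If $S$ is finite and $X$ has type $p$, then
\[
\RR(S)\leq T_p\,(\#S)^{\frac1p-\frac12}\max_{x\in S}\|x\|.
\]
\end{lemma}

\begin{proof}
The first assertion is the triangle inequality. For the second, collect equal vectors to write $\sum_j\eps_j\lambda_jx_j=\sum_{x\in S}\xi_xx$. The scalars $\xi_x$ are independent and symmetric, and $\sum_x\E|\xi_x|^2\leq1$. Multiply them by new independent signs, condition on $(\xi_x)$, and apply type $p$ and H\"older's inequality.
\end{proof}

We next recall the spaces of Pisier and Xu. Fix $N\geq1$. We regard $\phi\in\C^N$ as a function on $\{0,\ldots,N\}$ with $\phi(0)=0$. For $1\leq s<\infty$ put
\[
\|\phi\|_{v_s}:=\sup_{0\leq i_0<i_1<\cdots\leq N}\Big(\sum_j|\phi(i_j)-\phi(i_{j-1})|^s\Big)^{\frac1s}.
\]
For $t>0$ let
\[
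K(t,\phi):=\inf_{\phi=\phi'+\phi''}\big(\|\phi'\|_{v_1}+t\|\phi''\|_\infty\big),\qquad J(t,\phi):=\max\{\|\phi\|_{v_1},t\|\phi\|_\infty\}.
\]
For $1<p<\infty$ and $\theta=1-\frac1p$, let $V_p^N:=(v_1,\ell^\infty)_{\theta,2}$ be $\C^N$ with the norm
\[
\|\phi\|_{V_p^N}:=\Big(\sum_{m\in\Z}\big(2^{-m\theta}K(2^m,\phi)\big)^2\Big)^{\frac12}.
\]
The following lemma is due to Pisier and Xu \cite{PX87}. We include a proof of the form that we need.

\begin{lemma}\label{l:PX}
Let $1<r\leq2$ and $r<p<\infty$. Then $V_p^N$ has type $r$, with a constant independent of $N$.
\end{lemma}

\begin{proof}
Let $r\leq s<\infty$. We first show that $\Phi=\sum_i\eps_i\phi_i$ satisfies
\begin{equation}\label{Kest}
\big(\E_\eps K(2^m,\Phi)^2\big)^{\frac12}\leq C_s\,2^{m(1-\frac1s)}\Big(\sum_i\|\phi_i\|_{v_s}^r\Big)^{\frac1r},\qquad m\in\Z.
\end{equation}
Since $K(t,\Phi)\leq t\|\Phi\|_\infty\leq tK(1,\Phi)$, we may assume $m\geq0$. By the Kahane--Khintchine inequalities it suffices to bound the first moment.

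Normalize the last factor in \eqref{Kest} to be $1$. By Minkowski's inequality, the $\ell^2$-valued function $\vec\phi=(\phi_i)_i$ has $s$-variation at most $1$. Let $c(j)\in[0,1]$ be the $s$-th power of its $s$-variation on $\{0,\ldots,j\}$. Then
\[
\|\vec\phi(j)-\vec\phi(j')\|_2^s\leq|c(j)-c(j')|.
\]
Let $\pi_l(j)$ be the least $j'$ with $\lfloor2^lc(j')\rfloor=\lfloor2^lc(j)\rfloor$. For large $l$ we have $\Phi\circ\pi_l=\Phi$, so
\[
\Phi=\Phi\circ\pi_m+\sum_{l\geq m}D_l,\qquad D_l:=\Phi\circ\pi_{l+1}-\Phi\circ\pi_l.
\]
The function $\Phi\circ\pi_m$ has at most $2^m$ jumps. H\"older's inequality gives $\E_\eps\|\Phi\circ\pi_m\|_{v_1}\leq2^{m(1-1/s)}$.

The function $D_l$ is constant on each of at most $2^{l+1}+1$ fixed intervals. Each of its values is a Rademacher sum $\xi$ with $\|\xi\|_2\leq2^{-l/s}$. Put $\tau_l:=2^{-m/s}2^{-(l-m)/(2s)}$. By Khintchine's inequality,
\[
\E_\eps|\xi|\one_{\{|\xi|>\tau_l\}}\leq\tau_l^{-2s}\,\E_\eps|\xi|^{2s+1}\lesssim_s2^{-l/s}2^{-(l-m)}.
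\]
Hence $\E_\eps\|D_l\one_{\{|D_l|>\tau_l\}}\|_{v_1}\lesssim_s2^m2^{-l/s}$, while $\|D_l\one_{\{|D_l|\leq\tau_l\}}\|_\infty\leq\tau_l$. Summing over $l\geq m$ proves \eqref{Kest}.

Now let $\phi_1,\phi_2,\ldots$ be finitely many elements of $V_p^N$. By the equivalence of the $K$- and $J$-methods \cite[Theorem 3.3.1]{BL}, we can write $\phi_i=\sum_{l\in\Z}\phi_{il}$ with
\[
\sum_l\big(2^{-l\theta}J(2^l,\phi_{il})\big)^2\lesssim_p\|\phi_i\|_{V_p^N}^2.
\]
Put $a_l:=2^{-l\theta}(\sum_iJ(2^l,\phi_{il})^r)^{1/r}$. Observe that
\[
\|\phi\|_{v_s}\leq\|\phi\|_{v_1}^{1/s}(2\|\phi\|_\infty)^{1-1/s}\leq2\cdot2^{-l(1-1/s)}J(2^l,\phi).
\]
Thus \eqref{Kest} yields
\[
2^{-m\theta}\Big(\E_\eps K\Big(2^m,\sum_i\eps_i\phi_{il}\Big)^2\Big)^{\frac12}\lesssim_s2^{(m-l)(\frac1p-\frac1s)}a_l.
\]
Take $s=r$ if $m\geq l$, and $s=2p$ if $m<l$. The factor in front of $a_l$ then decays geometrically in $|m-l|$. By Young's inequality, and by Minkowski's inequality with $r\leq 2$,
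\[
\Big(\E_\eps\Big\|\sum_i\eps_i\phi_i\Big\|_{V_p^N}^2\Big)^{\frac12}\lesssim_{p,r}\Big(\sum_la_l^2\Big)^{\frac12}\lesssim_p\Big(\sum_i\|\phi_i\|_{V_p^N}^r\Big)^{\frac1r}.\qedhere
\]
\end{proof}

\section{Extrapolation and decoupling lemmas}\label{s:extra}

Our first result is the analogue for $Rf$ of the extrapolation argument in \cite[Section 3]{CV}.

\begin{prop}\label{p:extra}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has the \rmf{} property.
\item[(ii)] For every $b>0$ there is an $A\geq1$ such that $\P(Rf>A)\leq b$ for all Paley--Walsh martingales with $f_0=0$ and $f^*\leq1$.
\item[(iii)] For every $s\in(0,\infty)$ there is a constant $C_s$ such that $\|Rf\|_s\leq C_s\|f^*\|_s$ for all Paley--Walsh martingales.
\end{enumerate}
\end{prop}

\begin{proof}
Chebyshev's inequality gives (i)$\Rightarrow$(ii), and Doob's inequality gives (iii)$\Rightarrow$(i).

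Assume (ii) and fix $s$. Choose $A$ for $b=2^{-s-1}$, and put $\delta:=1/(8A)$. Since $Rf\leq\|f_0\|+R(f-f_0)$, we may assume $f_0=0$. Let $\lambda>0$, put $d_{n+1}:=0$, and define
\begin{align*}
\mu&:=\inf\{k:\ \RR(\{f_0,\ldots,f_k\})>\lambda\},\\
\sigma&:=\inf\{k:\ \max\{\|f_k\|,\|d_{k+1}\|\}>\delta\lambda\}.
\end{align*}
For a Paley--Walsh martingale $\|d_{k+1}\|$ is $\F_k$-measurable, so $\mu$ and $\sigma$ are stopping times. Moreover $\|f_{k\wedge\sigma}\|\leq2\delta\lambda$ for all $k$.

Put $F_k:=f_{k\wedge\sigma}-f_{k\wedge\sigma\wedge\mu}$. This martingale vanishes for $k\leq\mu$, and $F^*\leq4\delta\lambda$. On each atom of $\F_j$ contained in $\{\mu=j\}$, the process $(F_{j+k})_{k\geq0}$ is a Paley--Walsh martingale starting at $0$. Applying (ii) on these atoms gives
\[
\P(RF>\lambda/2)\leq b\,\P(\mu<\infty)=b\,\P(Rf>\lambda).
\]

On the set $\{Rf>2\lambda,\ f^*\leq\delta\lambda/2\}$ we have $\sigma=\infty$ and $1\leq\mu<\infty$. There Lemma \ref{l:R} yields
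\[
2\lambda<Rf\leq\RR(\{f_0,\ldots,f_{\mu-1}\})+\|f_\mu\|+RF\leq\tfrac32\lambda+RF.
\]
Consequently
\[
\P(Rf>2\lambda)\leq b\,\P(Rf>\lambda)+\P(f^*>\delta\lambda/2).
\]
Integrating against $s\lambda^{s-1}d\lambda$ gives $2^{-s}\E(Rf)^s\leq2^{-s-1}\E(Rf)^s+(16A)^s\E(f^*)^s$. As $Rf$ is bounded, (iii) follows.
\end{proof}

For the link with decoupling we insert the average of $d_k$ and $e_k$ as an intermediate martingale step. This device is familiar from the proof of the decoupling inequality in \umd{} spaces, see \cite[Section 4.4]{HNVW}.

\begin{prop}\label{p:dec}
Let $X$ have the \rmf{} property. There is a constant $C$ such that for every $X$-valued $L^2$-martingale with $f_0=0$, and every decoupled tangent sequence of its differences,
\[
\big\|\RR(\{e_1,\ldots,e_n\})\big\|_2\leq C\|f_n\|_2\qquad\text{and}\qquad\|g_n\|_2\leq2C\sqrt n\,\|f_n\|_2.
\]
\end{prop}

\begin{proof}
Let $\kappa_k$ be a regular conditional distribution of $d_k$ given $\F_{k-1}$, and put $\G_k:=\sigma(\F_k,e_1,\ldots,e_k)$. Let $\xi$ be bounded and $\F_{k-1}$-measurable, and let $u_1,\ldots,u_k,v$ be bounded Borel functions on $X$. Conditioning on $\F_n$ and then on $\F_{k-1}$ gives
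\begin{align*}
\E\Big[\xi\,v(d_k)\prod_{j\leq k}u_j(e_j)\Big]&=\E\Big[\xi\,\kappa_k(v)\prod_{j\leq k}\kappa_j(u_j)\Big]\\
&=\E\Big[\xi\,\kappa_k(v)\kappa_k(u_k)\prod_{j<k}u_j(e_j)\Big].
\end{align*}
So, given $\G_{k-1}$, the variables $d_k$ and $e_k$ are independent with common law $\kappa_k$. In particular $\E(d_k\,|\,\G_{k-1})=0$, and by symmetry
\[
\E(d_k\,|\,\G_{k-1},\,d_k+e_k)=\tfrac12(d_k+e_k).
\]
Put $m_k:=f_{k-1}+\frac12(d_k+e_k)$. It follows that $F:=(f_0,m_1,f_1,\ldots,m_n,f_n)$ is a martingale. Since $e_k=2m_k-f_{k-1}-f_k$, Lemma \ref{l:R} gives $\RR(\{e_1,\ldots,e_n\})\leq4RF$. The first estimate is now \eqref{rmf} for $F$.

Given $\F_n$, the $e_k$ are independent and centered. By symmetrization,
\[
\|g_n\|_2\leq2\Big\|\sum_k\eps_ke_k\Big\|_2\leq2\sqrt n\,\big\|\RR(\{e_1,\ldots,e_n\})\big\|_2.\qedhere
\]
\end{proof}

\begin{remark}\label{r:PW}
For a Paley--Walsh martingale one can take $e_k=\eps_kd_k$. In that case no intermediate steps are needed, because Lemma \ref{l:R} gives the pointwise bound
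\begin{equation}\label{PWdec}
\E_\eps\|g_n\|=\E_\eps\Big\|\sum_{k=1}^n\eps_kd_k\Big\|\leq2\sqrt n\,Rf.
\end{equation}
This bound does not require $f_0=0$.
\end{remark}

\section{Type, cotype and the RMF property}\label{s:main}

\begin{thm}\label{t:type}
Let $1<r<2$. There is a uniformly convex Banach space $X$ of type $r$ and cotype $2$ which fails the \rmf{} property. Its dual has type $2$, and hence has the \rmf{} property.
\end{thm}

\begin{proof}
Choose $p\in(r,2)$, and then $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
\frac{1-\eta}{p}>\frac12.
\end{equation}
Put $\theta:=1-\frac1p=\frac1{p'}$. All constants below are independent of $n$.

\emph{Step 1: the spaces.} Let $n\geq1$ and $N=2^n$. For $x\in\C^N$ put $(Sx)(i):=\sum_{j\leq i}x_j$ and $x(I):=\sum_{j\in I}x_j$. Define two norms on $\C^N$ by
\[
\|x\|_{W_n}:=\|Sx\|_{V_p^N},\qquad\|x\|_{H_n}^2:=\sum_I|x(I)|^2,
\]
where $I$ runs through the dyadic subintervals of $\{1,\ldots,N\}$. The second norm is Hilbertian. Using the complex interpolation method, let
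\[
X_n:=[W_n,H_n]_\eta,\qquad X:=\Big(\bigoplus_{n\geq1}X_n\Big)_{\ell^2}.
\]

By Lemma \ref{l:PX}, the spaces $W_n$ have type $r$ uniformly. To identify their duals, note that $\|Sx\|_{v_1}=\|x\|_1$. Summation by parts shows that the dual norm of $x\mapsto\|Sx\|_\infty$ is
\[
\sum_{i=1}^N|\phi(i)-\phi(i+1)|,\qquad\phi(N+1):=0.
\]
This is the $v_1$-norm of $\phi$ read in reverse order. By the duality theorem \cite[Theorem 3.7.1]{BL}, the space $W_n^*$ is uniformly isomorphic to $(\ell^\infty,v_1)_{\theta,2}=(v_1,\ell^\infty)_{1-\theta,2}=V_{p'}^N$. Since $p'>2$, Lemma \ref{l:PX} shows that the $W_n^*$ have type $2$ uniformly.

Type inequalities interpolate, and $X_n^*=[W_n^*,H_n^*]_\eta$. Therefore $X$ has type $r$ and $X^*$ has type $2$. The latter implies that $X$ has cotype $2$.

The map $(x,y)\mapsto\frac12(x+y,x-y)$ has norm $\frac12$ from $\ell^1_2(W_n)$ to $\ell^\infty_2(W_n)$, and norm $2^{-1/2}$ on $\ell^2_2(H_n)$. Interpolation gives
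\[
\Big\|\frac{x+y}2\Big\|_{X_n}^{2/\eta}+\Big\|\frac{x-y}2\Big\|_{X_n}^{2/\eta}\leq1\qquad\text{if }\|x\|_{X_n},\|y\|_{X_n}\leq1.
\]
So the $X_n$ have a common modulus of convexity, and their $\ell^2$-sum is uniformly convex \cite{Day}.

\emph{Step 2: the martingale.} Let $\omega$ be uniformly distributed on $\{1,\ldots,N\}$. Let $I_k$ be the dyadic interval of length $2^{n-k}$ containing $\omega$, and put $I_k':=I_{k-1}\setminus I_k$. Write $u_I:=\one_I/\#I$. Then $f_k:=u_{I_k}$ defines a Paley--Walsh martingale, and
\[
d_k=\tfrac12(u_{I_k}-u_{I_k'}).
\]
Since $f_n$ is a unit coordinate vector, $K(t,Sf_n)\leq\min\{1,t\}$. Hence $\|f_n\|_{W_n}\lesssim1$. Also $\|f_n\|_{H_n}=\sqrt{n+1}$. Thus
\begin{equation}\label{fsmall}
\|f_n\|_{X_n}\leq\|f_n\|_{W_n}^{1-\eta}\|f_n\|_{H_n}^\eta\lesssim n^{\eta/2}.
\end{equation}

\emph{Step 3: the decoupled sum.} Fix $\omega$. We test $g_n=\sum_k\eps_kd_k$ against
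\[
\phi:=-\sum_{k=1}^n\eps_k\one_{I_k'}.
\]
The intervals $I_k'$ are disjoint, so
\[
\langle d_k,\phi\rangle=\tfrac12\Big(\eps_k-\sum_{j>k}2^{k-j}\eps_j\Big),\qquad\text{and hence}\qquad\E_\eps\langle g_n,\phi\rangle=\frac n2.
\]
We have $|\langle x,\phi\rangle|\leq\|x\|_1=\|Sx\|_{v_1}$, and also $|\langle x,\phi\rangle|\leq\sum_k|x(I_k')|\leq2n\|Sx\|_\infty$. Therefore
\[
|\langle x,\phi\rangle|\leq K(2n,Sx)\leq(4n)^\theta\|x\|_{W_n}.
\]
By the Cauchy--Schwarz inequality, $|\langle x,\phi\rangle|\leq\sqrt n\,\|x\|_{H_n}$. So $\|\phi\|_{X_n^*}\lesssim n^{(1-\eta)\theta+\eta/2}$ for every choice of signs. We conclude that
\begin{equation}\label{glarge}
\E_\eps\|g_n\|_{X_n}\gtrsim n^{1-(1-\eta)\theta-\frac\eta2}=n^{\frac{1-\eta}p+\frac\eta2}.
\end{equation}
By \eqref{PWdec}, \eqref{fsmall} and \eqref{glarge}, at every $\omega$ we have
\begin{equation}\label{growth}
Rf\gtrsim n^{\frac{1-\eta}p-\frac12}\,\|f_n\|_{L^\infty(X_n)}.
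\end{equation}
The exponent is positive by \eqref{eta}. Hence $X$ fails the \rmf{} property.
\end{proof}

\begin{remark}
In any space of type $r$, Lemma \ref{l:R} gives $Rf\lesssim n^{\frac1r-\frac12}f^*$. Letting $p\downarrow r$ and $\eta\downarrow0$ in \eqref{growth} shows that the exponent $\frac1r-\frac12$ cannot be lowered on the class of uniformly convex spaces of type $r$.
\end{remark}

We turn to conditions which do imply the \rmf{} property.

\begin{thm}\label{t:cotype}
Let $X$ have type $p$ and martingale cotype $q<\infty$. If $\frac1p-\frac1q<\frac12$, then $X$ has the \rmf{} property.
\end{thm}

\begin{proof}
Put $\alpha:=\frac1p-\frac12$, so that $0\leq\alpha q<1$. Let $f$ be a martingale with $f_0=0$ and $f^*\leq1$. For $m\geq0$ define stopping times by $\tau_0^m:=0$ and
\[
\tau_{j+1}^m:=\inf\{k>\tau_j^m:\ \|f_k-f_{\tau_j^m}\|>2^{-m}\}.
\]
Let $N_m$ be the number of $j\geq1$ with $\tau_j^m\leq n$. Applying martingale cotype to $(f_{\tau_j^m\wedge n})_{j\geq0}$ gives
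\[
\E N_m\leq M_q^q\,2^{mq}.
\]

Put $P_m(k):=f_{\tau_j^m}$ for $\tau_j^m\leq k<\tau_{j+1}^m$. Then $P_0=0$ and $\|f_k-P_m(k)\|\leq2^{-m}$. Hence
\[
f_k=\sum_{m\geq1}\big(P_m(k)-P_{m-1}(k)\big).
\]
As a function of $k$, the $m$-th summand takes at most $N_m+N_{m-1}+1$ values, each of norm at most $3\cdot2^{-m}$. By Lemma \ref{l:R} and Jensen's inequality,
\begin{align*}
\E Rf&\leq3T_p\sum_{m\geq1}2^{-m}\,\E(N_m+N_{m-1}+1)^\alpha\\
&\leq3T_p\sum_{m\geq1}2^{-m}\big(1+2M_q^q\,2^{mq}\big)^\alpha.
\end{align*}
The series converges because $\alpha q<1$. Thus condition (ii) of Proposition \ref{p:extra} holds.
\end{proof}

Under convexity and concavity assumptions the critical line can be included. The factorization in the next proof is a finite-dimensional version of the one in Pisier's extrapolation theorem for lattices \cite{Pisier79}.

\begin{thm}\label{t:lattice}
Let $1<p\leq q<\infty$ and $\frac1p-\frac1q\leq\frac12$. Then every $p$-convex and $q$-concave Banach lattice $X$ has the \rmf{} property.
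\end{thm}

\begin{proof}
By (L1) we may assume that $2<q<\infty$, that $\frac1p=\frac1q+\frac12$, and that the convexity and concavity constants equal $1$. We show that every Paley--Walsh martingale with $\|f_n\|\leq1$ everywhere satisfies
\begin{equation}\label{latgoal}
\|Rf\|_q\leq2\sqrt q\,\Big(\frac q{q-2}\Big)^{\frac12}.
\end{equation}
The theorem then follows from Proposition \ref{p:extra}.

A $q$-concave lattice is order continuous. So the finitely many values of $f_n$ can be approximated by vectors in the span of finitely many disjoint positive elements. Since $Rf$ depends continuously on these values, we may assume $X=\R^m$ with the coordinatewise order. All products and powers below are coordinatewise.

Define
\[
\|z\|_Z:=\sup\big\{\big\|y|z|^{1/2}\big\|_X^2:\ \|y\|_q\leq1\big\}.
\]
We claim that this is a norm. Only the triangle inequality needs proof. Let $y,z_1,z_2\geq0$ with $\|y\|_q\leq1$, and put $y_i:=y\,(z_i/(z_1+z_2))^{1/q}$, where $0/0:=0$. Then $y_1^q+y_2^q\leq y^q$ and
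\[
y(z_1+z_2)^{1/2}=\big((y_1z_1^{1/2})^p+(y_2z_2^{1/2})^p\big)^{1/p}.
\]
By $p$-convexity and H\"older's inequality,
\[
\big\|y(z_1+z_2)^{1/2}\big\|_X\leq\Big(\sum_{i=1}^2\|y_i\|_q^p\|z_i\|_Z^{p/2}\Big)^{\frac1p}\leq\big(\|z_1\|_Z+\|z_2\|_Z\big)^{\frac12}.
\]
This proves the claim.

Next we show that every $x$ with $\|x\|_X\leq1$ satisfies
\begin{equation}\label{factor}
|x|\leq yz^{1/2}\quad\text{for some }y,z\geq0\text{ with }\|y\|_q\leq2,\ \|z\|_Z\leq1.
\end{equation}
Choose a strictly positive $\tilde x\geq|x|$ with $\|\tilde x\|_X\leq2$. By $q$-concavity, $\psi(u):=\|u^{1/q}\|_X^q$ is concave and positively homogeneous on the positive cone. Let $w$ be a supergradient of $\psi$ at $\tilde x^q$. Then $\psi(u)\leq\langle w,u\rangle$ for all $u\geq0$, with equality at $u=\tilde x^q$. In particular $w$ is strictly positive. Put $y:=w^{1/q}\tilde x$ and $z:=w^{-2/q}$. Then $yz^{1/2}=\tilde x$ and $\|y\|_q=\|\tilde x\|_X$. For every $y'$ we have
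\[
\|y'z^{1/2}\|_X^q=\psi(|y'|^q/w)\leq\|y'\|_q^q,
\]
so $\|z\|_Z\leq 1$. This proves \eqref{factor}.

Apply \eqref{factor} to each value of $f_n$, which gives random vectors $y$ and $z$. Write $\E_k:=\E(\cdot\,|\,\F_k)$ and $Y:=\max_k(\E_ky^2)^{1/2}$. The conditional Cauchy--Schwarz inequality gives $|f_k|\leq Y(\E_kz)^{1/2}$. Fix a point of the probability space, and let $\sum_j\lambda_j^2\leq1$ and $k_j\in\{0,\ldots,n\}$. As $\|\cdot\|_Z$ is a norm, $\|\sum_j\lambda_j^2\E_{k_j}z\|_Z\leq1$. By $q$-concavity and Khintchine's inequality,
\begin{align*}
\Big(\E_\eps\Big\|\sum_j\eps_j\lambda_jf_{k_j}\Big\|_X^q\Big)^{\frac1q}&\leq\sqrt q\,\Big\|\Big(\sum_j\lambda_j^2f_{k_j}^2\Big)^{\frac12}\Big\|_X\\
&\leq\sqrt q\,\Big\|Y\Big(\sum_j\lambda_j^2\E_{k_j}z\Big)^{\frac12}\Big\|_X\leq\sqrt q\,\|Y\|_{\ell^q}.
\end{align*}
Hence $Rf\leq\sqrt q\,\|Y\|_{\ell^q}$. Doob's inequality in $L^{q/2}$, applied in each coordinate, gives $\E\|Y\|_{\ell^q}^q\leq(\frac q{q-2})^{q/2}2^q$. This is \eqref{latgoal}.
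\end{proof}

The next theorem shows that both positive results are optimal. In the proof of Proposition \ref{p:dec}, the martingale rests for one step at the average of two tangent outcomes. Here it rests at such an average throughout a dyadic time interval, and it does so for all dyadic intervals simultaneously. The norm is of James tree type.

\begin{thm}\label{t:tree}
Let $1<p<2<q<\infty$ and $\frac1p-\frac1q=\frac12$. There is a $p$-convex Banach lattice with a lower $q$-estimate which fails the \rmf{} property.
\end{thm}

\begin{proof}
\emph{Step 1: the lattice.} Let $L\geq1$ and $N=2^L$. Let $\mathcal D$ be the family of dyadic subintervals $I=[a_I,b_I)$ of $[0,N)$ of length $|I|=N2^{-l(I)}$, where $l(I)\in\{0,\ldots,L\}$. Give $\Omega:=\{-1,1\}^{\mathcal D}$ the uniform probability, and put
\[
\F_t:=\sigma(\omega_J:b_J\leq t),\qquad t=0,\ldots,N.
\]
The \emph{history} of $\omega$ before $I$ is $h_I(\omega):=(\omega_J)_{b_J\leq a_I}$.

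Let $\Gamma$ be the set of triples $(I,h,\rho)$, where $I\in\mathcal D$, $h$ is a possible history before $I$, and $\rho\in\{-1,1\}$. For $\omega\in\Omega$ put
\[
A(\omega):=\{(I,h_I(\omega),\omega_I):I\in\mathcal D\},\qquad B(\omega):=\{(I,h_I(\omega),-\omega_I):I\in\mathcal D\}.
\]
Call a subset of $\Gamma$ \emph{admissible} if it is contained in some $B(\omega)$. All singletons are admissible. Let $X_L$ be $\R^\Gamma$ with the norm
\[
\|x\|:=\sup\Big(\sum_i\|x\one_{S_i}\|_p^q\Big)^{\frac1q},
\]
where the supremum is over all families of pairwise disjoint admissible sets $S_i$.

Each of the seminorms in the supremum is $p$-convex with constant $1$, since $q\geq p$. Hence so is the norm. For disjointly supported vectors we may intersect their norming families with their supports and take the union. This gives a lower $q$-estimate with constant $1$. By Minkowski's inequality, both properties pass to
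\[
X:=\Big(\bigoplus_{L\geq1}X_L\Big)_{\ell^p}.
\]

\emph{Step 2: the martingale.} Put $c_I:=2^{-l(I)/q}$. Let $f_N(\omega)\in X_L$ be the vector which equals $c_I$ at $(I,h_I(\omega),\omega_I)$ for each $I$, and vanishes outside $A(\omega)$. Let $f_t:=\E(f_N\,|\,\F_t)$. Revealing the signs $\omega_I$ one at a time, in order of increasing $b_I$, shows that $(f_t)$ is a subsequence of a Paley--Walsh martingale. It therefore suffices to prove that at every $\omega$,
\begin{equation}\label{treeest}
\|f_N\|\leq C_{p,q}(L+1)^{\frac1q},\qquad Rf\geq2^{-\frac32}(L+1)^{\frac1p}.
\end{equation}

\emph{Step 3: the upper bound.} Let $\omega,\omega'\in\Omega$. An interval $I$ contributes a point to $A(\omega)\cap B(\omega')$ exactly when
\[
h_I(\omega)=h_I(\omega')\quad\text{and}\quad\omega_I=-\omega_I'.
\]
Two such intervals cannot be disjoint. Indeed, if $b_I\leq a_J$, then $h_J(\omega)=h_J(\omega')$ forces $\omega_I=\omega_I'$. So an admissible set $S$ meets $A(\omega)$ in a nested family of intervals, with at most one at each level. If this family is nonempty and $I(S)$ is its largest member, then
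\[
\|f_N(\omega)\one_S\|_p\leq C_{p,q}\,c_{I(S)},\qquad C_{p,q}:=(1-2^{-p/q})^{-1/p}.
\]
Disjoint sets $S$ give distinct intervals $I(S)$. Hence
\[
\|f_N(\omega)\|^q\leq C_{p,q}^q\sum_{I\in\mathcal D}c_I^q=C_{p,q}^q(L+1).
\]

\emph{Step 4: the lower bound.} Fix $\omega$, and let $\gamma_I:=(I,h_I(\omega),-\omega_I)\in B(\omega)$. For integers $t\in I$, the history $h_I$ is $\F_t$-measurable and $\omega_I$ is independent of $\F_t$. Thus
\[
f_t(\omega)(\gamma_I)=\tfrac12c_I,\qquad t\in I.
\]
The norm of $X_L$ dominates the $\ell^p$-norm on $B(\omega)$. By Khintchine's inequality,
\begin{equation}\label{treelow}
\begin{aligned}
\E_\eps\Big\|\frac1{\sqrt N}\sum_{t=0}^{N-1}\eps_tf_t(\omega)\Big\|^p&\geq\sum_{I\in\mathcal D}\E_\eps\Big|\frac1{\sqrt N}\sum_{t=0}^{N-1}\eps_tf_t(\omega)(\gamma_I)\Big|^p\\
&\geq2^{-\frac{3p}2}\sum_{I\in\mathcal D}\Big(\frac{|I|}N\Big)^{\frac p2}c_I^p\\
&=2^{-\frac{3p}2}\sum_{I\in\mathcal D}2^{-l(I)}=2^{-\frac{3p}2}(L+1).
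\end{aligned}
\end{equation}
In the last line we used $\frac12+\frac1q=\frac1p$. This proves \eqref{treeest}. The quotient of the two bounds is of order $(L+1)^{1/2}$, so $X$ fails the \rmf{} property.
\end{proof}

\begin{corol}\label{c:sharp}
\
\begin{enumerate}
\item Let $1<p\leq2\leq q<\infty$. Every Banach space of type $p$ and martingale cotype $q$ has the \rmf{} property if and only if $\frac1p-\frac1q<\frac12$.
\item Let $1<p\leq q<\infty$. Every $p$-convex and $q$-concave Banach lattice has the \rmf{} property if and only if $\frac1p-\frac1q\leq\frac12$.
\end{enumerate}
\end{corol}

\begin{proof}
Sufficiency is given by Theorems \ref{t:cotype} and \ref{t:lattice}. For necessity, suppose that $\frac1p-\frac1q\geq\frac12$. Then $p<2$. Define $q_1\in(2,q]$ by $\frac1{q_1}=\frac1p-\frac12$, and let $X$ be the lattice of Theorem \ref{t:tree} for the pair $(p,q_1)$. By (L3), $X$ has type $p$ and martingale cotype $q_1$, and hence martingale cotype $q$. If $\frac1p-\frac1q>\frac12$, then $q_1<q$, so $X$ is $q$-concave by (L2).
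\end{proof}

\begin{example}\label{e:2convex}
Suppose that $X$ has modulus of convexity of power type $2$. Then $X$ has martingale cotype $2$ and some type $p>1$ \cite{Pisier75}. Since $\frac1p-\frac12<\frac12$, it has the \rmf{} property. By Theorem \ref{t:type}, the same conclusion fails for uniformly convex spaces which merely have Rademacher cotype $2$.
\end{example}

\section{Applications to Carleson's embedding theorem}\label{s:carleson}

Let $(\F_k)_{k=0}^n$ be a Paley--Walsh filtration. For scalar random variables $b=(b_k)_{k=0}^n$ and $1<t<\infty$, put
\[
\|b\|_{\mathrm{Car}^t}:=\max_j\Big\|\E\Big[\Big(\sum_{k\geq j}|b_k|^2\Big)^{\frac t2}\,\Big|\,\F_j\Big]\Big\|_\infty^{\frac1t}.
\]
The embedding theorem of \cite[Section 8]{HMP} states that if $X$ has the \rmf{} property and $1<s<t<\infty$, then
\begin{equation}\label{carleson}
\Big(\E\,\E_\eps\Big\|\sum_{k=0}^n\eps_kb_kf_k\Big\|^s\Big)^{\frac1s}\lesssim_{s,t,X}\|b\|_{\mathrm{Car}^t}\|f_n\|_s
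\end{equation}
for all $X$-valued martingales $f$. The converse direction is studied in \cite{HK}. Our results give new spaces in which \eqref{carleson} holds. They also show that in superreflexive spaces it can fail for the simplest possible coefficients.

\begin{corol}\label{c:carleson}
Let $1<s<t<\infty$.
\begin{enumerate}
\item Inequality \eqref{carleson} holds in all spaces covered by Theorems \ref{t:cotype} and \ref{t:lattice}.
\item It fails in the spaces constructed in Theorems \ref{t:type} and \ref{t:tree}, even if the $b_k$ are required to be deterministic.
\end{enumerate}
\end{corol}

\begin{proof}
Part (1) follows from the embedding theorem just quoted. For (2), note that deterministic coefficients satisfy $\|b\|_{\mathrm{Car}^t}=\|b\|_{\ell^2}$.

In the space of Theorem \ref{t:type}, take $b_k=(n+1)^{-1/2}$. Since
\[
\E_\eps\Big\|\sum_{k=1}^n\eps_kd_k\Big\|\leq2\,\E_\eps\Big\|\sum_{k=0}^n\eps_kf_k\Big\|,
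\]
the estimates \eqref{fsmall} and \eqref{glarge} contradict \eqref{carleson} for large $n$.

In the space of Theorem \ref{t:tree}, use the Paley--Walsh martingale of which $(f_0,\ldots,f_N)$ is a subsequence. Take $b_k=N^{-1/2}$ at the positions of $f_0,\ldots,f_{N-1}$, and $b_k=0$ elsewhere. By \eqref{treelow} and the Kahane--Khintchine inequalities, the left-hand side of \eqref{carleson} is at least a constant times $(L+1)^{1/p}$. By \eqref{treeest}, the right-hand side is at most a constant times $(L+1)^{1/q}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{Bourgain} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983).

\bibitem{BG} D.~L. Burkholder and R.~F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970).

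\bibitem{CV} S.~Cox and M.~Veraar, \emph{Vector-valued decoupling and the Burkholder--Davis--Gundy inequality}, Illinois J. Math. \textbf{55} (2011).

\bibitem{Day} M.~M. Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. \textbf{47} (1941).

\bibitem{Garling} D.~J.~H. Garling, \emph{Random martingale transform inequalities}, Probability in Banach spaces 6, Birkh\"auser, 1990.

\bibitem{Geiss97} S.~Geiss, \emph{$\mathrm{BMO}_\psi$-spaces and applications to extrapolation theory}, Studia Math. \textbf{122} (1997).

\bibitem{Geiss99} S.~Geiss, \emph{A counterexample concerning the relation between decoupling constants and UMD-constants}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem{HytTb} T.~Hyt\"onen, \emph{The vector-valued nonhomogeneous $Tb$ theorem}, Int. Math. Res. Not. (2014).

\bibitem{HK} T.~Hyt\"onen and M.~Kemppainen, \emph{On the relation of Carleson's embedding and the maximal theorem in the context of Banach space geometry}, Math. Scand. \textbf{109} (2011).

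\bibitem{HMP} T.~Hyt\"onen, A.~McIntosh and P.~Portal, \emph{Kato's square root problem in Banach spaces}, J. Funct. Anal. \textbf{254} (2008); arXiv:math/0703012.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces. Vol. I}, Springer, 2016.

\bibitem{HV} T.~Hyt\"onen and M.~Veraar, \emph{$R$-boundedness of smooth operator-valued functions}, Integral Equations Operator Theory \textbf{63} (2009).

\bibitem{Kem11} M.~Kemppainen, \emph{On the Rademacher maximal function}, Studia Math. \textbf{203} (2011); arXiv:0912.3358.

\bibitem{Kem13} M.~Kemppainen, \emph{Some remarks on the dyadic Rademacher maximal function}, Colloq. Math. \textbf{131} (2013); arXiv:1208.1629.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Lorist} E.~Lorist, \emph{On pointwise $\ell^r$-sparse domination in a space of homogeneous type}, J. Geom. Anal. \textbf{31} (2021); arXiv:1907.00690.

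\bibitem{McConnell} T.~R. McConnell, \emph{Decoupling and stochastic integration in UMD Banach spaces}, Probab. Math. Statist. \textbf{10} (1989).

\bibitem{vN} J.~van Neerven, \emph{UMD spaces, UMD$^+$ spaces, and Bourgain's vector-valued Stein inequality}, arXiv:2612.17125 (2026).

\bibitem{Pisier75} G.~Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975).

\bibitem{Pisier79} G.~Pisier, \emph{Some applications of the complex interpolation method to Banach lattices}, J. Analyse Math. \textbf{35} (1979).

\bibitem{PX87} G.~Pisier and Q.~Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, Geometrical aspects of functional analysis, Lecture Notes in Math. 1267, Springer, 1987.

\bibitem{PX88} G.~Pisier and Q.~Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields \textbf{77} (1988).

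\end{thebibliography}

\end{document}
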